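# Continuity and critical exponent bounds for the Blume–Capel model in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The order parameter and the energy of the Blume–Capel model on $\mathbb Z^d$, $d\ge3$, are proved to be continuous throughout the region $D\le kT\ln4$. Continuity of the transition was known for $D\le kT\ln 2$, and the extension answers a question of Gunaratnam, Krachun and Panagiotis. On this part of the critical line the order parameter obeys power-law upper bounds, which give $\beta\ge1/41$ and $\delta\le42$. The constant $\ln4$ is the best one valid in all dimensions: for $D/kT\ge\ln4+\epsilon$ and large $d$, the transition is proved to be of first order. The tricritical value of $D/kT$ therefore tends to its mean-field value as $d\to\infty$.

## 1. Introduction

A basic question about a lattice ferromagnet is whether its order parameter vanishes continuously at the transition and, if so, how fast. For the Blume–Capel model [1,2] the answer changes along the phase boundary. The Hamiltonian is

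$$H=-J\sum_{\langle xy\rangle}S_xS_y+D\sum_xS_x^2,\qquad S_x\in\{-1,0,1\},\tag{1}$$

with $J>0$ coupling nearest neighbours of $\mathbb Z^d$. Mean-field theory places the tricritical point at $D/kT=\ln4$. On the simple cubic lattice the model has been examined by series expansions [3] and Monte Carlo methods [4,5], which put this point near $D/J=2.845$, $kT/J=1.418$.

Özkan, Seferoğlu and Kutlu [6] simulated the three-dimensional model on a cellular automaton. Their cooling algorithm gave a continuous transition with Ising exponents at every sampled value $D/J\le2.6$, and different exponents at $D/J=2.8$.

Rigorous results cover much less. Gunaratnam, Krachun and Panagiotis [7] proved continuity for $d\ge3$ and $D/kT\le\ln2$. There the model maps to an Ising ferromagnet, so that the random-current method of [8] applies. They reached $\ln4$ for $d=2$ and asked whether this threshold holds in every dimension. They also conjectured that the tricritical point approaches its mean-field position as $d\to\infty$.

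Three other groups of results are close to the present ones.

- Equality of the even correlations of the free and plus states at all temperatures is known for Ising models [9]. For general spin distributions it is known outside a countable set of temperatures [10].
- Power-law bounds on the critical Ising magnetization are classical for $d\ge4$ [11], and a recent preprint reports one for $d=3$ [12]. No improvement is claimed here for the Ising model.
- Biskup and Chayes [13] showed how infrared bounds turn a mean-field discontinuity into a true one in high dimensions.

This paper settles both problems raised in [7] and bounds the exponents $\beta$ and $\delta$. The main step concerns the random-walk expansion of the magnetization. If the free and plus states had different local energies, long walks in the plus state would be suppressed almost exponentially in their diameter, and the magnetization would vanish. Section 2 describes the model and two representations of it. Section 3 states, proves and discusses the results, and Section 4 concludes.

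## 2. Model

Let $d\ge3$, $K=J/kT>0$ and $w=e^{D/kT}$. Up to a constant, the single-spin measure is $\rho_0=\delta_{-1}+\delta_1+w\delta_0$. For finite $\Lambda\subset\mathbb Z^d$ and $h\ge0$, the average $\langle\cdot\rangle_{\Lambda,h}$ is taken with the weight

$$\exp\Big(K\sum_{\langle xy\rangle\subset\Lambda}S_xS_y+h\sum_{x\in\Lambda}S_x\Big)\prod_{x\in\Lambda}d\rho_0(S_x).\tag{2}$$

Its limit as $\Lambda\uparrow\mathbb Z^d$ is $\langle\cdot\rangle_h$, and the plus state is $\langle\cdot\rangle^+=\lim_{h\downarrow0}\langle\cdot\rangle_h$. Put

$$M(h)=\langle S_0\rangle_h,\qquad m=\langle S_0\rangle^+,\qquad K_c(w)=\inf\{K:m>0\}.$$

It is known that $0<K_c<\infty$ [7]. The two-point functions of $\langle\cdot\rangle_{\Lambda,0}$, $\langle\cdot\rangle_0$ and $\langle\cdot\rangle^+$ are $G_\Lambda$, $G$ and $G^+$. We write $|x|$ for the maximum norm, $B_L=\{|x|\le L\}$ and $\chi_L=\sum_{x\in B_L}G(0,x)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,K,w$.

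The following standard facts hold for every $w$.

**(a) Griffiths inequalities [14].** Averages of monomials in the spins are nonnegative. They increase with $\Lambda,K,h$ and decrease with $w$. With plus boundary conditions they decrease with $\Lambda$. Hence $G\le G^+$, the function $G$ is lower semicontinuous in $(K,w)$, and $G^+$ and $m$ are upper semicontinuous.

**(b) FKG inequality and uniqueness [15].** Increasing functions are positively correlated. The Gibbs state is unique at $h=0$ if $m=0$. It is also unique for all but countably many $h>0$, and we call these fields *regular*.

**(c) Monotonicity in distance [16].** $G(0,y)\le G(0,x)$ whenever $|y|\ge d|x|$.

**(d) Gaussian domination [17].** Let $P$ be the transition matrix of simple random walk and $\Gamma=(2d)^{-1}\sum_{j\ge0}P^j$, so that $\Gamma(x,y)\le C(1+|x-y|)^{2-d}$. In the plus state, and in $\langle\cdot\rangle_h$ for regular $h$, every finitely supported $a$ satisfies

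$$\Big\langle\exp\sum_xa_x\big(S_x-\langle S_0\rangle\big)\Big\rangle\le\exp\frac{(a,\Gamma a)}{2K}.\tag{3}$$

The usual statement is for even tori and $\sum_x a_x=0$. For regular $h$ it passes to the unique, hence ergodic, Gibbs state. Applying it to $a-(\sum_x a_x)1_{B_n}/|B_n|$ and letting $n\to\infty$ gives (3). The plus state follows as $h\downarrow0$.

By (3), the variance of $(a,S)$ is at most $(a,\Gamma a)/K$. Together with (b), this gives

$$m^2\le|B_n|^{-2}\sum_{x,y\in B_n}G^+(x,y)\le m^2+\frac{C_d}{Kn^{d-2}},\tag{4}$$

where $C_d$ depends only on $d$.

The first representation is a version of the random-walk expansion of [18]. For $n\ge1$ define

$$d\rho_n(x)=\frac{(1-x^2)^{n-1}}{2^{n-1}(n-1)!}\,1_{[-1,1]}(x)\,dx .$$

Integration by parts gives, for smooth $F$ and all $n\ge0$,

$$\int xF\,d\rho_n=\int F'\,d\rho_{n+1}.\tag{5}$$

We compare these measures in the order introduced by Wells [19]. For even measures on $[-1,1]$, write $\mu\succeq\mu'$ if

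$$I_{\mu,\mu'}(a,b)=\iint(x+y)^a(x-y)^b\,d\mu(x)\,d\mu'(y)\ge0\quad\text{for all integers }a,b\ge0.$$

**Lemma 1.** *(i) Suppose two finite systems have the same nonnegative couplings and fields, and single-spin measures $\mu_x\succeq\mu'_x$. Then $\langle Q\rangle_\mu\ge\langle Q\rangle_{\mu'}$ for every entire power series $Q$ with nonnegative coefficients.*

*(ii) Always $\mu\succeq\mu$, and $\rho_1\succeq\rho_n$ for $n\ge1$. If $w\le4$, then $\rho_0+\theta\rho_1\succeq\rho_1$ for all $\theta\ge0$.*

*Proof.* (i) Both $Q(S)-Q(S')$ and the product of the two Boltzmann factors have nonnegative coefficients in the variables $S_x\pm S'_x$. Integrate their product term by term.

(ii) By evenness, only odd $a$ and odd $b$ need checking. Suppose $d\mu'=r\,d\mu$ with $r$ nonincreasing in $|x|$. Exchanging $x$ and $y$ gives

$$2I=\iint(x+y)^a(x-y)^b\,\big(r(y)-r(x)\big)\,d\mu(x)\, d\mu(y),$$

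and the integrand is nonnegative. This proves the first two claims. With $N=a+b$, the beta integral gives

$$I_{\rho_0,\rho_1}(a,b)=\frac2{N+1}\left(2^{N+1}\binom Na^{-1}-w\right).\tag{6}$$

Since $\binom Na\le2^{N-1}$, this is nonnegative for $w\le4$. The last claim follows by linearity. ∎

Assume $w\le4$ from here until Theorem 3. Let $\omega$ be a nearest-neighbour walk with $|\omega|$ steps, and let $n_v$ be its number of visits to $v$, endpoints included. Replacing $\rho_0$ by $\rho_{n_v}$ at each site in (2) defines a partition function $Z_{\Lambda,h}(\omega)$ and an average $\langle\cdot\rangle_\omega$. Put

$$z_{\Lambda,h}(\omega)=K^{|\omega|}Z_{\Lambda,h}(\omega)/Z_{\Lambda,h}.$$

Let $x\in B\subset\Lambda$, and let $Q=1$ or $Q=S_y$. Apply (5) repeatedly, stopping when the walk leaves $B$. This gives

$$\langle S_xQ\rangle_{\Lambda,h}=\sum_{u\in B}\ \sum_{\omega:x\to u\text{ in }B}z_{\Lambda,h}(\omega)\Big\langle\frac{\partial Q}{\partial S_u}+hQ+K\sum_{v\in\Lambda\setminus B,\ v\sim u}S_vQ\Big\rangle_\omega.\tag{7}$$

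The remainder tends to zero because $\rho_n$ has mass at most $2/(n-1)!$, and a $j$-step walk visits some site at least $j/|B|$ times.

Taking $\Lambda=B$ and $h=0$ shows that the weights $z_{B,0}(\omega)$ of the walks from $x$ to $u$ sum to $G_B(x,u)$.

By Lemma 1, used first with $\rho_0\succeq\rho_1$ and then with $\rho_1\succeq\rho_n$, the walk lowers the average of every series with nonnegative coefficients. Apply this in the system that has only the couplings inside $B$, taking as the series the exponential of all the other terms of (2). The result is $z_{\Lambda,h}(\omega)\le z_{B,0}(\omega)$ for walks in $B$. Thus (7) yields two inequalities of Simon–Lieb type [20]:

$$G_\Lambda(x,y)\le K\sum_{u\in B,\ v\in\Lambda\setminus B,\ u\sim v}G_B(x,u)\,G_\Lambda(v,y)\qquad(x\in B,\ y\in\Lambda\setminus B),\tag{8}$$

$$m\le mK\sum_{u\in B,\ v\notin B,\ u\sim v}G_B(0,u)\qquad(0\in B).\tag{9}$$

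The second representation uses duplicate variables [14]; see [21] for a recent geometric treatment. Let $E$ be the average over independent configurations $S$ and $S'$, with laws $\langle\cdot\rangle_{\Lambda,h}$ and $\langle\cdot\rangle_{\Lambda,0}$. Put $t=(S+S')/2$ and $s=(S-S')/2$. Their weight is

$$\exp\Big(2K\sum_{\langle xy\rangle}(t_xt_y+s_xs_y)+h\sum_x(t_x+s_x)\Big)\prod_xd\nu(t_x,s_x).\tag{10}$$

The measure $\nu$ is invariant under $t\to-t$, $s\to-s$ and $t\leftrightarrow s$. It gives the masses $w^2,\ 4w,\ 2,\ 2$ to $(|t|,|s|)=(0,0),\ (\frac12,\frac12),\ (1,0),\ (0,1)$.

Given all the absolute values, the signs $\sigma$ of the nonzero $t$'s and the signs $\sigma'$ of the nonzero $s$'s are independent Ising ferromagnets with nonnegative fields. In particular, every monomial in $t,s$ has a nonnegative conditional average. By the symmetry $t\leftrightarrow s$,

$$\langle S_xS_y\rangle_{\Lambda,h}-G_\Lambda(x,y)=4E[t_xs_y].\tag{11}$$

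We also need a four-copy inequality of Ellis, Monroe and Newman [22], whose short proof we include.

**Lemma 2.** *Let $w\le4$, and let $(t,s)$ and $(t',s')$ each have the measure $\nu$. Then all mixed moments of $\xi^1=t+t'$, $\xi^2=t-t'$, $\xi^3=s+s'$ and $\xi^4=s'-s$ are nonnegative.*

*Proof.* The measure is invariant under changing the signs of $(\xi^1,\xi^2)$, of $(\xi^3,\xi^4)$, or of $(\xi^2,\xi^4)$. So only moments with four odd powers need checking.

The product $\xi^1\xi^2\xi^3\xi^4=(t^2-t'^2)(s'^2-s^2)$ takes the nonzero values $-\frac1{16},\ \frac3{16},\ 1$, with masses $8w^3,\ 32w,\ 8$. In the first case all $|\xi^i|=\frac12$, and in the other two all $|\xi^i|\ge\frac12$. A moment of total degree $N$ is therefore at least

$$2^{3-N}(-w^3+12w+16)=2^{3-N}(4-w)(w+2)^2\ge0.\qquad∎$$

For four independent copies of one ferromagnet in a field $h\ge0$, the Boltzmann factor has nonnegative coefficients in the $\xi$'s. The third cumulant of $S_x,S_y,S_z$ equals $-2\langle\xi^2_x\xi^3_y\xi^4_z\rangle$, so it is nonpositive. This is the GHS inequality.

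## 3. Results and discussion

We first determine the order of the transition.

**Theorem 1.** *Let $d\ge3$, $K>0$ and $w\le4$. Then $G=G^+$, and both $m$ and the energy per site are continuous at $(K,w)$ as functions of the two variables. In particular, $m=0$ at $K=K_c(w)$.*

The proof compares the states with and without a field through one local quantity. Let $F_n(\varphi)=\int e^{x\varphi}d\rho_n(x)$ and

$$f(\varphi)=\frac{F_1(\varphi)}{F_0(\varphi)}=\frac{2\sinh\varphi}{\varphi\,(w+2\cosh\varphi)}.$$

Then $0<f\le1$, and $|f'|\le2$ because $|F_n'|\le F_n$. In a state with field $h$, put $\varphi_v=h+K\sum_{y\sim v}S_y$. Define

$$\kappa(h)=\langle f(\varphi_0)\rangle_0-\langle f(\varphi_0)\rangle_h,\qquad\Delta_h(x,y)=\langle S_xS_y\rangle_h-G(x,y).$$

Lemmas 3 and 4 show that $\kappa$ controls $\Delta_h$. Lemma 5 shows that a positive $\kappa$ suppresses the magnetization.

**Lemma 3.** *For $0<h\le1$ we have $\kappa(h)\ge0$. If $z=0$ or $z\sim0$, then $\Delta_h(0,z)\le C(\kappa(h)+h)$.*

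*Proof.* We work in a large finite $\Lambda$, with constants independent of $\Lambda$. Let $E^\circ$ be the duplicate average in $\Lambda\setminus\{0\}$. The two local fields at the origin are $U+V$ and $U-V$, where

$$U=\frac h2+K\sum_{y\sim0}t_y,\qquad V=\frac h2+K\sum_{y\sim0}s_y.$$

Put $\mathcal Z=E^\circ[F_0(U+V)F_0(U-V)]$, so that $4\le\mathcal Z\le C$. Then

$$\begin{aligned}\mathcal Z\kappa&=E^\circ\big[F_0(U+V)F_1(U-V)-F_1(U+V)F_0(U-V)\big]\\&=2\sum_{a,b\text{ odd}}\frac{I_{\rho_0,\rho_1}(a,b)}{a!\,b!}\,E^\circ[U^aV^b].\end{aligned}$$

Every monomial contributes a nonnegative amount, and $I_{\rho_0,\rho_1}(3,1)\ge8/5$ by (6). A nonzero $|t_y|$ is at least $\frac12$. Hence for any neighbours $y,y'$ of the origin, equal or not,

$$\kappa\ge c\,E^\circ[t_y^3s_{y'}]\ge\frac c4\,E^\circ[t_ys_{y'}]\ge0.\tag{12}$$

Next, $\mathcal Z\,E[t_0s_z]=E^\circ[\Phi_h]$, where

$$\Phi_h=\int t_0s_z\,e^{2t_0U+2s_0V}\,d\nu(t_0,s_0).$$

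We have $|\Phi_h-\Phi_0|\le Ch$. The function $\Phi_0$ is bounded and depends only on the neighbours of the origin. It is odd under $t\to-t$ and under $s\to-s$. Given the absolute values, it is therefore a combination, with bounded coefficients, of products $\sigma_A\sigma'_{A'}$ over sets $A,A'$ of neighbours of odd size.

In an Ising ferromagnet with nonnegative fields, $0\le\langle\sigma_A\rangle\le\sum_{y\in A}\langle\sigma_y\rangle$ when $|A|$ is odd. Indeed, in the random-cluster representation some point of $A$ must be joined to the ghost site. Since nonzero absolute values are at least $\frac12$, it follows that

$$|E^\circ[\Phi_0]|\le C\sum_{y,y'\sim0}E^\circ[t_ys_{y'}].$$

Now use (11) and (12), and let $\Lambda\uparrow\mathbb Z^d$. ∎

The next lemma passes from neighbouring sites to distant ones at polynomial cost. It plays the part of Cerf's two-arm comparison in percolation [23].

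**Lemma 4.** *For $0<h\le1$, finite $B$ and $x,y\in B$,*

$$G_B(x,y)\,\Delta_h(x,y)\le C\,(\kappa(h)+h)\sum_{v\in B}G(v,y).\tag{13}$$

*Proof.* Take a finite $\Lambda\supset B$ and expand the $s$-terms of (10) in power series. The terms are indexed by integer currents on the edges of $\Lambda$ and on edges joining each site to a ghost site.

In $E[F(t)s_y]$, the power $q_v$ of $s_v$ is the degree of the current at $v$, plus one if $v=y$. Only currents with all $q_v$ even contribute. Thus $y$ belongs to the set $\mathcal C$ of sites that the current connects to the ghost.

Fix the restriction $\zeta$ of the current to the cluster of the ghost, and resum the current in $\Lambda\setminus\mathcal C$. This gives

$$E[F(t)s_y]=\sum_\zeta W(\zeta)\,E_\zeta[F(t)],\qquad W(\zeta)\ge0,\tag{14}$$

where $E_\zeta$ is the average with weight

$$\exp\Big(2K\sum_{\langle uv\rangle\subset\Lambda}t_ut_v+h\sum_{v\in\Lambda}t_v+2K\sum_{\langle uv\rangle\subset\Lambda\setminus\mathcal C}s_us_v\Big)\prod_{v\in\mathcal C}s_v^{q_v}\prod_{v\in\Lambda}d\nu(t_v,s_v).$$

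Under $E_\zeta$ the signs of $t$ are still conditionally ferromagnetic, so $E_\zeta[t_u]\ge E_\zeta[t_x^2t_u]\ge0$. We need two estimates.

First, for $x,u\notin\mathcal C$,

$$E_\zeta[t_u]\ge\tfrac12\,G_{\Lambda\setminus\mathcal C}(x,u)\,E_\zeta[t_x].\tag{15}$$

To see this, let $(t',s')$ be an independent duplicate system on $\Lambda\setminus\mathcal C$ with zero field. The average of $t'_xt'_u$ is $\frac12G_{\Lambda\setminus\mathcal C}(x,u)$. Use the variables $\xi^i_v$ for $v\notin\mathcal C$, and $t_v$ for $v\in\mathcal C$. In these variables, both the joint Boltzmann factor and $(t_xt_u-t'_xt'_u)t_x$ have nonnegative coefficients. The single-site moments are nonnegative, by Lemma 2 off $\mathcal C$ and by evenness on $\mathcal C$. So $E_\zeta[t_x^2t_u]$ is at least the right side of (15), which proves (15).

Second, for all $u,v\in\Lambda$,

$$\sum_{\zeta:\ v\in\mathcal C}W(\zeta)\,E_\zeta[t_u]\le2E[t_us_v].\tag{16}$$

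Conditioning on the absolute values gives $E[t_us_y]=E\big[\,|t_u|\langle\sigma_u\rangle\,|s_y|\langle\sigma'_y\rangle\big]$. Our expansion is then the usual random-current expansion of $\langle\sigma'_y\rangle$. The left side of (16) keeps only the currents that connect $v$ to the ghost, and these have weight zero if $s_v=0$.

Adding an independent sourceless current can only help this connection. By the switching lemma [24], the retained part of $\langle\sigma'_y\rangle$ is therefore at most $\langle\sigma'_y\sigma'_v\rangle\langle\sigma'_v\rangle\le\langle\sigma'_v\rangle$. Since $|s_y|\le2|s_v|$ when $s_v\ne0$, we obtain (16).

Now take $F=t_x$ in (14) and multiply by $G_B(x,y)$. For the terms with $x\in\mathcal C$, use (16) with $u=v=x$. For the other terms, (8) applied to $B\setminus\mathcal C\subset B$ and (15) give

$$G_B(x,y)\,E_\zeta[t_x]\le2K\sum_{u,v\in B,\ u\sim v}1_{\{v\in\mathcal C\}}\,G_B(v,y)\,E_\zeta[t_u].$$

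Summing over $\zeta$ with (16), we find

$$G_B(x,y)\,E[t_xs_y]\le2G_B(x,y)\,E[t_xs_x]+4K\sum_{u,v\in B,\ u\sim v}G_B(v,y)\,E[t_us_v].$$

Let $\Lambda\uparrow\mathbb Z^d$ and apply (11), translation invariance and Lemma 3. ∎

**Lemma 5.** *For regular $h\in(0,1]$ and every integer $L\ge2$,*

$$M(h)\le\chi_{2L}\left[h+2dK\exp\Big(-\frac{c\,\kappa(h)^2L}{\ln L}\Big)\right].\tag{17}$$

*Proof.* Use (7) with $Q=1$, $x=0$ and $B=B_{2L}$. The terms containing $hQ$ sum to at most $h\chi_{2L}$. The other terms come from walks ending on $\{|u|=2L\}$. Since $|S_v|\le1$, they sum to at most

$$2dK\,\chi_{2L}\,\sup_\omega\frac{z_{\Lambda,h}(\omega)}{z_{\Lambda,0}(\omega)},$$

where the supremum is over these walks.

For a family $\mu$ of single-spin measures, let $R(\mu)$ be the zero-field average of $\exp(h\sum_{x\in\Lambda}S_x)$. The ratio above equals $R((\rho_{n_v})_v)/R(\rho_0)$.

Choose points $v_1,\dots,v_L$ on $\omega$ with $|v_j|=2j$, and let $\theta\ge0$. Let $\mu$ equal $\rho_0+\theta\rho_1$ at these points and $\rho_0$ elsewhere. By Lemma 1,

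$$R\big((\rho_{n_v})_v\big)\le R\big((\rho_{\min(n_v,1)})_v\big)\le R(\mu).$$

No two of the $v_j$ are adjacent, so their spins can be integrated out separately. This gives

$$\frac{z_{\Lambda,h}(\omega)}{z_{\Lambda,0}(\omega)}\le\frac{\langle e^X\rangle_{\Lambda,h}}{\langle e^X\rangle_{\Lambda,0}},\qquad X=\sum_{j=1}^L\ln\big(1+\theta f(\varphi_{v_j})\big).\tag{18}$$

There are only finitely many choices of the $v_j$, so we may let $\Lambda\uparrow\mathbb Z^d$ on the right.

To bound the numerator, we dominate $X$ by a linear function, as in [25]. Put $a_y=2\theta K\,\#\{j:v_j\sim y\}$ and $Y=(a,S)$. The functions $X_\pm=(Y\pm X)/2$ are increasing, with $X=X_+-X_-$ and $Y=X_++X_-$. Let a bar denote subtraction of the mean in $\langle\cdot\rangle_h$. The Jensen and FKG inequalities give

$$\langle e^{2\bar X_+}\rangle_h\le\langle e^{2\bar X_+}\rangle_h\langle e^{2\bar X_-}\rangle_h\le\langle e^{2\bar Y}\rangle_h.$$

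In the same way, $\langle e^{-2\bar X_-}\rangle_h\le\langle e^{-2\bar Y}\rangle_h$. By the Cauchy–Schwarz inequality and (3),

$$\ln\langle e^{\bar X}\rangle_h\le\frac2K(a,\Gamma a)\le C\theta^2\sum_{i,j=1}^L\frac1{1+|i-j|}\le C\theta^2L\ln L.$$

The denominator in (18) is at least $e^{\langle X\rangle_0}$, and $\theta f-\theta^2/2\le\ln(1+\theta f)\le\theta f$. The ratio is therefore at most

$$\exp\big(-\theta\kappa(h)L+C\theta^2L\ln L\big).$$

The choice $\theta=\kappa(h)/(2C\ln L)$ gives (17). ∎

*Proof of Theorem 1.* If $m=0$, then $G=G^+$ by (b). Suppose $m>0$, and let $\kappa_0=\lim_{h\downarrow0}\kappa(h)$. Letting $h\downarrow0$ through regular values in (17) gives

$$m\le CL^d\exp(-c\kappa_0^2L/\ln L)\quad\text{for every }L\ge2.$$

Hence $\kappa_0=0$. For a box $B$ containing $x$ and $y$ we have $G_B(x,y)>0$, so (13) gives $G^+(x,y)=G(x,y)$.

By (a), both two-point functions are then continuous at $(K,w)$. So is the energy per site, which is a combination of their values at coinciding and at neighbouring sites.

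Let $(K',w')\to(K,w)$. By (4), the lower semicontinuity of $G$, and the equality $G=G^+$ at $(K,w)$,

$$\liminf m(K',w')^2\ge m(K,w)^2-\frac{C_d}{Kn^{d-2}}\quad\text{for every }n.$$

Thus $m$ is lower semicontinuous at $(K,w)$, and it is upper semicontinuous by (a). ∎

The same lemmas bound the critical exponents.

**Theorem 2.** *Let $d\ge3$ and $w\le4$. There is a constant $C=C(d,w)$ such that*

$$M(h)\le Ch^{1/42}\quad(K=K_c,\ h>0),\qquad m\le C(K-K_c)^{1/41}\quad(K\ge K_c).\tag{19}$$

*Thus $\delta\le42$ and $\beta\ge1/41$ whenever these exponents exist.*

*Proof.* Let $K=K_c$. By Theorem 1, (4) and (c), we have $G(0,y)\le C(1+|y|)^{2-d}$, and so $\chi_L\le CL^2$. Divide (9) by $m$ for $K>K_c$ and let $K\downarrow K_c$. This gives

$$\sum_{|y|=\ell}G_{B_\ell}(0,y)\ge\frac1{dK_c}\qquad(\ell\ge1).$$

Write $M=M(h)$. By the FKG inequality, $\Delta_h(0,y)\ge M^2-C\ell^{2-d}$ for $|y|=\ell$. Choose $\ell\le CM^{-2/(d-2)}$ so that this lower bound is at least $M^2/2$.

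Sum (13) over $|y|=\ell$, with $x=0$ and $B=B_\ell$. The result is $M^2\le C(\kappa+h)\ell^{d+1}$. Since $(d+1)/(d-2)\le4$ and $M\le1$,

$$M^{10}\le C\,(\kappa(h)+h).$$

If $\kappa\le h$, then $M\le Ch^{1/10}$. Otherwise $\kappa\ge cM^{10}$, and we take $L=\lceil M^{-41/2}\rceil$ in (17). By Theorem 1, $M\to0$ as $h\downarrow0$. Since $\kappa^2L\ge cM^{-1/2}$, the exponential term contributes at most $M/2$ for small $h$. Hence $M\le ChM^{-41}$. This proves the first bound for small regular $h$. Monotonicity and $M\le1$ extend it to all $h>0$.

The second bound follows by the extrapolation argument of [11]. Let $M_N(K,h)$ be the magnetization on a torus of side $N$. The GHS inequality gives $\partial_KM_N\le2dM_N\,\partial_hM_N$. Fix $K>K_c$ and $h>0$, and put

$$b=M_N(K,h),\qquad\psi(\tau)=M_N(K-\tau,\ h+2db\tau).$$

Then $\psi(0)=b$ and $\psi'\ge2d(b-\psi)\,\partial_hM_N$, so $\psi\ge b$ by Gronwall's inequality. At $\tau=K-K_c$ this reads

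$$M_N(K,h)\le M_N\big(K_c,\ h+2d(K-K_c)M_N(K,h)\big).$$

Torus magnetizations increase with the field, and they converge at regular fields. Let $N\to\infty$, apply the first bound, and let $h\downarrow0$ through regular values. We get $m\le C\big((K-K_c)m\big)^{1/42}$, which is the second bound. ∎

Simulations usually vary $T$ at fixed $D/J$. For $D\ge0$, lowering $T$ raises $w$, and $m$ decreases with $w$. So (19) also gives $m\le C(T_c-T)^{1/41}$ just below any critical temperature with $0\le D\le kT_c\ln4$.

We finally show that the constant $4$ cannot be raised uniformly in the dimension.

**Theorem 3.** *For every $\epsilon>0$ there are $\eta>0$ and $d_0$ such that $m\ge\eta$ at $K=K_c(w)$, for all $d\ge d_0$ and all $w\ge4+\epsilon$.*

*Proof.* Here $d\ge6$ and $C$ denotes absolute constants. A comparison with mean-field theory, in the manner of [13], will produce order at some coupling. A multiscale count like those in [26] will then exclude small positive values of $m$ up to that coupling.

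Put $\lambda=2dK$, $p=2/(2+w)$ and

$$\Psi(\lambda)=\sup_\varphi\Big[\ln(1-p+p\cosh\varphi)-\frac{\varphi^2}{2\lambda}\Big].$$

*Step 1: choice of the coupling.* There is $\eta>0$ such that every $w\ge4+\epsilon$ admits a $\lambda_1>0$ with

$$\Psi(\lambda_1)\ge\eta\sqrt{\lambda_1},\qquad\lambda_1p\,e^{2\eta\lambda_1}\le1-\eta.\tag{20}$$

For large $w$ take $\lambda_1=4\ln(2+w)$. The choice $\varphi=\lambda_1$ gives $\Psi(\lambda_1)\ge\lambda_1/4$, so any $\eta\le1/16$ works.

For any $w>4$ we have $p<1/3$ and

$$\ln(1-p+p\cosh\varphi)=\frac{p\varphi^2}2+\frac{p(1-3p)\varphi^4}{24}+O(\varphi^6).$$

Thus $\Psi(1/p)>0$, and so $\Psi(\lambda_1)>0$ for some $\lambda_1<1/p$. With this $\lambda_1$ and a small $\eta$, (20) holds in a neighbourhood of $w$. Compactness gives one $\eta$ for the remaining bounded range of $w$.

*Step 2: random-walk bounds.* The function $g(x)=\sum_{j\ge1}P^j(0,x)$ satisfies

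$$g(x)\le\frac Cd,\qquad g(x)\le\frac C{d^2}\ \ (\|x\|_1\ge2),\qquad g(x)\le\frac C{|x|^2}\ \ (x\ne0).\tag{21}$$

Let $\Xi$ be the mean of the cosines of $d$ independent uniform angles. Fourier inversion gives $P^j(0,x)\le\mathbb E|\Xi|^j$. By Jensen's inequality, the expectation of a convex function of $\Xi$ is at most its value for $d=6$. Hence $\mathbb E|\Xi|^j\le Cj^{-3}$ and $\mathbb E(1-|\Xi|)^{-2}\le C$.

The last bound in (21) follows because $P^j(0,x)=0$ for $j<|x|$. The Cauchy–Schwarz inequality gives

$$\sum_{j\ge4}\mathbb E|\Xi|^j\le C(\mathbb E\,\Xi^8)^{1/2}\le C/d^2.$$

The terms with $j\le3$ are at most $1/(2d)$, and at most $C/d^2$ when $\|x\|_1\ge2$. This proves (21).

*Step 3: order at $\lambda_1$.* Let $\Pi(\lambda)$ be the zero-field pressure, normalized by $\Pi(0)=0$. Use the variational principle with independent spins in a field $\varphi$, whose mean we call $b$. It gives

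$$\Pi(\lambda)\ge\tfrac12\lambda b^2-\varphi b+\ln(1-p+p\cosh\varphi),$$

and hence $\Pi\ge\Psi$.

Suppose $m=0$ at $\lambda_1$. For almost every $\lambda<\lambda_1$, (3) then gives

$$\Pi'(\lambda)=\tfrac12\langle S_0(PS)_0\rangle^+\le\tfrac12\big(\langle(PS)_0^2\rangle^+\big)^{1/2}\le\tfrac12\sqrt{g(0)/\lambda}.$$

Thus $\Psi(\lambda_1)\le\sqrt{g(0)\lambda_1}$, which contradicts (20) and (21) for large $d$. Therefore $m>0$ at $\lambda_1$.

*Step 4: the cost of plus spins.* Let $A$ be a finite set with $e(A)$ internal edges. Given the spins outside $A$, the partition function in $A$ is at least $(2+w)^{|A|}$, by Jensen's inequality. The total field exerted on $A$ from outside is at most $\lambda(P1_A,S)+2Ke(A)$. Using (3) and $2Ke(A)=\lambda(1_A,P1_A)$, we find

$$\begin{aligned}\langle1_{\{S=1\text{ on }A\}}\rangle^+&\le(p/2)^{|A|}\,e^{3Ke(A)}\,\big\langle e^{\lambda(P1_A,S)}\big\rangle^+\\&\le(p/2)^{|A|}\exp\Big(\lambda m|A|+2\lambda\sum_{x,y\in A}g(x-y)\Big).\end{aligned}\tag{22}$$

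*Step 5: no small positive magnetization.* In the plus state, open each edge with $S_x=S_y\ne0$ independently with probability $1-e^{-2K}\le2K$. Put $n=\lceil d^{3/2}\rceil$ and $r_j=10^jn$. Call $x$ a *$j$-site* if an open path of plus spins leads from $x$ to distance $r_j$ from $x$.

Reversing the open cluster of the origin, when it does not reach distance $r_N$, preserves the joint law of spins and edges. So for every $N$, the probability that $0$ is an $N$-site is at least $m$.

If $x$ is a $(j+1)$-site, then $x$ is a $j$-site, and so is some $y$ with $|y-x|=5r_j$. Starting from an $N$-site at the origin and iterating, we obtain a binary tree whose $2^N$ leaves are $0$-sites. The number of possible trees is at most

$$\prod_{j<N}(11r_j)^{d\,2^{N-j-1}}\le(110n)^{d\,2^N}.$$

From each leaf starts a self-avoiding open path of plus spins with $n$ steps, which can be chosen in at most $(2d)^n$ ways. By induction, the paths descending from a node of level $j$ lie within distance $r_j$ of it. Hence the paths descending from two siblings of level $j$ are at distance at least $3r_j$.

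Let $A$ be the union of the paths without their starting points, so that $|A|=n2^N$. By the Loomis–Whitney inequality, a set of $n$ sites spans at most $dn(1-n^{-1/d})\le n\ln n$ edges. Counting separately the pairs on one path and the pairs on different paths, (21) gives

$$\frac1{|A|}\sum_{x,y\in A}g(x-y)\le\frac{C\ln n}d+\frac{Cn}{d^2}+C\sum_{j\ge0}\frac{2^jn}{r_j^2}\le\frac C{\sqrt d}.$$

A union bound and (22) now give, for every $N$,

$$m\le\Big[(110n)^d\,\big(\lambda p\,e^{\lambda(m+C/\sqrt d)}\big)^n\Big]^{2^N}.$$

Suppose $\lambda\le\lambda_1$ and $m\le\eta$. For $d$ large in terms of $\eta$ alone, (20) bounds the bracket by $(110n)^d(1-\eta)^n<1$. Hence $m=0$.

For $\lambda\le\lambda_1$, therefore, either $m=0$ or $m>\eta$. By Step 3, $2dK_c\le\lambda_1$ and $m>\eta$ at $\lambda_1$. The upper semicontinuity of $m$ gives $m\ge\eta$ at $K_c$. ∎

Theorems 1 and 3 confine every point at which the order of the transition changes to an interval $\ln4\le D/kT\le\ln4+o(1)$ as $d\to\infty$.

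Table 1 relates the condition $D\le kT\ln4$ to the simple cubic lattice, using the critical temperatures estimated in [6]. According to those estimates, the theorem of [7] covers the sampled values up to $D/J=1$. Theorems 1 and 2 cover those up to $D/J=2.6$, that is, every value at which the cooling algorithm gave Ising behaviour. The numerical temperatures play no role in the proofs.

## 4. Conclusion

For $d\ge3$, neither the order parameter nor the energy of the Blume–Capel model has a discontinuity in the region $D\le kT\ln4$. At the critical points of this region the order parameter obeys the power-law bounds (19). The threshold is twice the one known before, and it is asymptotically exact in high dimensions.

The bounds $\beta\ge1/41$ and $\delta\le42$ are far from the expected three-dimensional values $\beta\approx0.33$ and $\delta\approx4.8$, and they do not establish Ising universality. The value $D/J=2.8$, where [6] reported non-universal exponents, lies outside the region treated. Uniqueness of the tricritical point in a fixed dimension is also not proved here.

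## References

[1] M. Blume, Phys. Rev. 141 (1966) 517.

[2] H.W. Capel, Physica 32 (1966) 966.

[3] P. Butera and M. Pernici, arXiv:1805.04037.

[4] M. Deserno, Phys. Rev. E 56 (1997) 5204.

[5] J. Zierenberg, N.G. Fytas and W. Janke, Phys. Rev. E 91 (2015) 032126; L. Moueddene, N.G. Fytas and B. Berche, Phys. Rev. E 110 (2024) 064144.

[6] A. Özkan, N. Seferoğlu and B. Kutlu, Physica A 362 (2006) 327, arXiv:cond-mat/0505454.

[7] T.S. Gunaratnam, D. Krachun and C. Panagiotis, Probab. Math. Phys. 5 (2024) 785, arXiv:2210.13394. Their parameter $\Delta$ is $-D/kT$.

[8] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. 334 (2015) 719.

[9] T. Bodineau, Probab. Theory Relat. Fields 135 (2006) 153; A. Raoufi, Ann. Probab. 48 (2020) 760.

[10] T.S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis and F. Severo, arXiv:2608.18045.

[11] M. Aizenman and R. Fernández, J. Stat. Phys. 44 (1986) 393.

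[12] *Polynomial one-arm decay for the critical Ising model in dimension three*, arXiv:2612.12311.

[13] M. Biskup and L. Chayes, Commun. Math. Phys. 238 (2003) 53; see also M. Biskup, L. Chayes and N. Crawford, J. Stat. Phys. 122 (2006) 1139.

[14] J. Ginibre, Commun. Math. Phys. 16 (1970) 310.

[15] C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, Commun. Math. Phys. 22 (1971) 89; J.L. Lebowitz and A. Martin-Löf, Commun. Math. Phys. 25 (1972) 276.

[16] A. Messager and S. Miracle-Solé, J. Stat. Phys. 17 (1977) 245; G.C. Hegerfeldt, Commun. Math. Phys. 57 (1977) 259.

[17] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.

[18] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. 83 (1982) 123.

[19] D. Wells, Ph.D. thesis, Indiana University, 1977; J. Bricmont, J.L. Lebowitz and C.-E. Pfister, J. Stat. Phys. 24 (1981) 269.

[20] B. Simon, Commun. Math. Phys. 77 (1980) 111; E.H. Lieb, Commun. Math. Phys. 77 (1980) 127.

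[21] D. van Engelenburg, L. Heeney and M. Lis, arXiv:2609.01362.

[22] R.S. Ellis, J.L. Monroe and C.M. Newman, Commun. Math. Phys. 46 (1976) 167.

[23] R. Cerf, Ann. Probab. 43 (2015) 2458.

[24] R.B. Griffiths, C.A. Hurst and S. Sherman, J. Math. Phys. 11 (1970) 790; M. Aizenman, Commun. Math. Phys. 86 (1982) 1.

[25] C.M. Newman, Commun. Math. Phys. 74 (1980) 119.

[26] P.-F. Rodriguez and A.-S. Sznitman, Commun. Math. Phys. 320 (2013) 571; B. Ráth, Electron. Commun. Probab. 20 (2015), no. 3.

**Table 1.** Critical temperatures estimated in [6] (cooling algorithm, Binder cumulant), compared with the thresholds $\ln2\approx0.693$ and $\ln4\approx1.386$.

| $D/J$ | $kT_c/J$ | $D/kT_c$ | Covered by [7] | Covered by Theorems 1 and 2 |
|---|---|---|---|---|
| 0 | 3.20 | 0 | yes | yes |
| 1 | 2.88 | 0.35 | yes | yes |
| 2 | 2.42 | 0.83 | no | yes |
| 2.2 | 2.27 | 0.97 | no | yes |
| 2.4 | 2.11 | 1.14 | no | yes |
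| 2.6 | 1.93 | 1.35 | no | yes |
| 2.8 | 1.61 | 1.74 | no | no |
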